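\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\oD}{\mathring{\Delta}}
\newcommand{\jj}{\overline{\jmath}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the convergence of Hermite-Pad\'e approximants
for rational perturbations of Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
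\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fidalgo, L\'opez Lagomasino and
Medina on type II Hermite-Pad\'e approximation of Nikishin systems perturbed by real rational
functions. One case admitted in the original statement, in which the last two intervals touch,
has to be removed: an example shows that the statement is false there.
\end{abstract}

\section{Introduction}

The Hermite-Pad\'e approximants of a Nikishin system converge much as the Pad\'e approximants
of a single Cauchy transform do. U. Fidalgo, G. L\'opez Lagomasino and S. Medina \cite{FLM}
extended this to Nikishin systems with finitely many added poles. Our purpose is to derive
their theorem from classical facts alone.

\begin{definition}
Let $f_1,\ldots,f_m$ be formal series in $1/z$, let
$\bn=(n_1,\ldots,n_m)\in\mathbb{Z}_+^m$, and put $|\bn|=n_1+\cdots+n_m$. A type II
Hermite-Pad\'e approximant is a vector $(P_{\bn,1}/Q_\bn,\ldots,P_{\bn,m}/Q_\bn)$ of quotients of
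polynomials such that $Q_\bn\not\equiv0$, $\deg Q_\bn\le|\bn|$, and, as formal series,
\begin{equation}\label{HP}
Q_\bn f_j-P_{\bn,j}=\Oh(z^{-n_j-1}),\qquad j=1,\ldots,m.
\end{equation}
\end{definition}

Let $\Delta\ne\R$ be a closed interval with interior $\oD$. We write $s\in\mathcal M(\Delta)$
if $s$ is a measure of constant sign, with infinite support in $\Delta$ and finite moments
$c_\nu$ of all orders. Its Cauchy transform $\hs(z)=\int(z-x)^{-1}ds(x)$ has no zeros off
$\Delta$, and its formal series is $\sum c_\nu z^{-\nu-1}$. We write $s\in\mathcal C(\Delta)$
if, after $\Delta$ is moved affinely into $\R_+$, Carleman's condition
$\sum|c_\nu|^{-1/2\nu}=\infty$ holds. Then no other positive measure on $\R_+$ has the moments
of $|s|$ \cite{Car}. The condition is automatic for bounded $\Delta$. It passes from $s$ to
$fs$ if $f$ is $s$-integrable, of constant sign, and of polynomial growth at infinity, because
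the new moments are $\Oh(A^\nu+|c_{\nu+d}|)$ for some $A$ and $d$.

By the theorems of Markov and Stieltjes, the diagonal Pad\'e approximants of $\hs$ converge off
$\Delta$ when $s\in\mathcal C(\Delta)$. A.A. Gonchar \cite{Gon} began the study of $\hs+r$ with
$r$ rational. The case of real $r$ was settled by E.A. Rakhmanov \cite{Rak} for bounded $\Delta$
and by G. L\'opez \cite{L1} for unbounded $\Delta$. For several functions the natural setting is
that of E.M. Nikishin \cite{Nik}.

\begin{definition}
Let $\sigma_j\in\mathcal M(\Delta_j)$, $j=1,\ldots,m$, where $\Delta_j$ is the convex hull of
$\supp\sigma_j$. Suppose that $\Delta_j$ and $\Delta_{j+1}$ share at most one point, and that
neither $\sigma_j$ nor $\sigma_{j+1}$ has mass there. Put $s_{j,j}=\sigma_j$ and
$ds_{j,k}=\hs_{j+1,k}\,d\sigma_j$ for $j<k$. If $s_{j,k}\in\mathcal M(\Delta_j)$ for all
$j\le k$, then $(s_{1,1},\ldots,s_{1,m})=\mathcal N(\sigma_1,\ldots,\sigma_m)$ is called a
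Nikishin system.
\end{definition}

For $k>j$ we also put $ds_{k,j}=\hs_{k-1,j}\,d\sigma_k$. This measure is finite by Fubini's
theorem, and its density is bounded away from the possible common point of $\Delta_{k-1}$ and
$\Delta_k$. Hence $s_{k,j}\in\mathcal M(\Delta_k)$.

Let $r_j=v_j/t_j$, $j=1,\ldots,m$, be real rational functions in lowest terms with
$\deg v_j<\deg t_j=d_j$; the choice $r_j=0$, $t_j=1$ is allowed. Set
\[
f_j=\hs_{1,j}+r_j,\qquad T=t_1\cdots t_m,\qquad D=\deg T .
\]
Convergence of the type II approximants for $D=0$ is due to J. Bustamante and G. L\'opez
\cite{BL}. Below, $\dist$ is the spherical distance, and convergence \emph{inside} a domain
means uniform convergence on its compact subsets.

\begin{theorem}\label{main}
Let $m\ge2$, and let the $t_j$ be pairwise coprime and without zeros on $\Delta_1\cup\Delta_m$.
Let $\Lambda$ be an infinite sequence of distinct multi-indices along which
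$\max_jn_j-\min_jn_j$ is bounded. Assume that
\begin{itemize}
\item[(a)] $\dist(\Delta_1,\Delta_2)>0$ or $\sigma_1\in\mathcal C(\Delta_1)$;
\item[(b)] $\dist(\Delta_{m-1},\Delta_m)>0$, or $\sigma_m\in\mathcal C(\Delta_m)$ and
$\Delta_{m-1}\cap\Delta_m=\emptyset$.
\end{itemize}
Then, for $j=1,\ldots,m$,
\begin{equation}\label{conv}
\lim_{\bn\in\Lambda}\frac{P_{\bn,j}}{Q_\bn}=f_j\qquad\text{inside }\
\C\setminus(\Delta_1\cup\{T=0\}).
\end{equation}
For all large $\bn\in\Lambda$ the polynomial $Q_\bn$ has degree $|\bn|$ and exactly $|\bn|-D$
simple zeros in $\oD_1$. Its other $D$ zeros tend to the poles of the $r_j$, each pole
receiving as many as its order.
\end{theorem}

This is the main theorem of \cite{FLM} (we follow the arXiv version), with one difference: the
requirement $\Delta_{m-1}\cap\Delta_m=\emptyset$ in (b) does not appear there. \emph{Without it
the theorem is false}, as Example \ref{ex} shows. The rest of the original generality is kept.
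The intervals may be unbounded, any other consecutive pair may touch, and the components of
$\bn$ may come in any order.

Functions $u_1,\ldots,u_m$ form an AT system for $\bn$ on an interval if $\sum p_ju_j$ has fewer
than $|\bn|$ zeros there whenever the $p_j$ are real polynomials, not all zero, with
$\deg p_j<n_j$. As in \cite{FLM}, the exact count of the zeros of $Q_\bn$ comes from the
following property.

\begin{theorem}\label{AT}
Under the hypotheses of Theorem \ref{main}, for all large $\bn\in\Lambda$ the functions
$t_1,t_2\hs_{2,2},\ldots,t_m\hs_{2,m}$ form an AT system on $\oD_1$ for
$(n_1-d_1,\ldots,n_m-d_m)$.
\end{theorem}

The plan of deducing Theorem \ref{main} from Theorem \ref{AT}, and the latter from the
asymptotics of type I forms, belongs to \cite{FLM}. There it is carried out with the auxiliary
Nikishin systems and the convergence lemma of \cite{BL}, the type I theory of \cite{LM}, and
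Gonchar's lemma on convergence in Hausdorff content. Above all it uses the theorem of Fidalgo
and L\'opez \cite{FL1,FL2} that the components of a Nikishin system can be reordered, whose proof
is a long calculus of inverse measures (see the survey \cite{L2}). We know of no other proof of
Theorem \ref{main}; the later papers \cite{GLM,Koz} on related problems also work with inverse
measures.

None of those results is used here. A single determinant identity, \eqref{jump}, lets us
eliminate the coefficients of a linear form in any order. It gives the zero counts for type I,
for type II and for the AT property at once. Passing zeros from one interval to the next is
Nikishin's idea \cite{Nik}, and the order of elimination in Lemma \ref{rolle}(i) is the one in
\cite{FL1}. Minors of a different matrix are used for Nikishin systems in \cite{DL}. Lemma
\ref{pade} is a variant of \cite[Lemma 2]{BL}, which we prove by the classical device of
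counting negative quadrature weights.

Section 2 contains four lemmas and deduces Theorem \ref{main} from Theorem \ref{AT}. Section 3
proves Theorem \ref{AT} and presents the example.

\section{Auxiliary results}

Call a Nikishin system \emph{smooth} if the $\Delta_k$ are compact, consecutive ones are disjoint,
and $d\sigma_k=\rho_k\,dx$, where $\rho_k$ is Lipschitz on $\R$ and different from zero exactly
on $\oD_k$. We first count zeros for smooth systems, with $m\ge1$. Lemma \ref{smooth} will
reduce the general case to this one.

Number coordinates from $0$ to $m$, let $\be_0,\ldots,\be_m$ be the unit column vectors, and
consider the rows
\[
M_k=(0,\ldots,0,1,\hs_{k+1,k+1},\ldots,\hs_{k+1,m}),\qquad k=0,\ldots,m,
\]
where the $1$ is in position $k$. They extend continuously from the upper half plane to $\R$,
and on $\R$ we always mean these boundary values. By the Sokhotski-Plemelj formula,
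\begin{equation}\label{plemelj}
\im M_{k-1}=-\pi\rho_kM_k\qquad\text{on }\R .
\end{equation}
For column vectors $b_1,\ldots,b_k$ put
$[b_1,\ldots,b_k]=\det(M_{i-1}b_j)_{i,j=1}^k$; the empty bracket equals $1$.

Suppose that the $b_j$ have real polynomial entries. By \eqref{plemelj}, row operations remove
the imaginary parts of all rows of this determinant but the last. So the bracket is real on
$\R\setminus\Delta_k$ and, by reflection, holomorphic in $\C\setminus\Delta_k$ (with
$\Delta_{m+1}=\emptyset$). On $\Delta_k$ its imaginary part is $-\pi\rho_k[b_1,\ldots,b_k]^*$,
where the star means that $M_{k-1}$ is replaced by $M_k$. The starred bracket is real on
$\Delta_k$, since $\rho_{k\pm1}$ vanish there. Thus, if $X$ is a list of $k-1$ such vectors and
$a,b$ are two more, we have on $\Delta_k$
\begin{equation}\label{jump}
\im\frac{[X,a]}{[X,b]}
=-\pi\rho_k\,\frac{[X,b]\,[X,a]^*-[X,a]\,[X,b]^*}{|[X,b]|^2}
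=-\pi\rho_k\,\frac{[X]\,[X,b,a]}{|[X,b]|^2}
\end{equation}
wherever $[X,b]\ne0$. The second equality is Sylvester's determinant identity. Note that $[X]$
and $[X,b,a]$ are real on $\Delta_k$.

For a set $I\subset\{0,\ldots,m\}$ with $k$ elements, let $[I]$ be the bracket of the $\be_i$,
$i\in I$, in increasing order. Let $d(I)$ be the number of $i\in I$ with $i\ge k$.

\begin{lemma}\label{minors}
For a smooth system, $[I]$ has no zeros in the closed upper half plane, and $z^{d(I)}[I]$ has a
finite nonzero limit at infinity.
\end{lemma}

\begin{proof}
We use induction on $\sum_{i\in I}i-\binom k2$, for all sizes $k$ together. If $d(I)=0$, then
$[I]=1$. Otherwise choose $i\in I$ and $j\notin I$ with $j<k\le i$, and put $X=I\setminus\{i\}$.
The induction parameters of $X$, $X\cup\{j\}$ and $I\cup\{j\}$ are smaller than that of $I$, by
$i-k+1$, $i-j$ and $k-j$ respectively. So the lemma holds for these three sets.

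Let $F=[I]/[X\cup\{j\}]$. It is holomorphic off $\Delta_k$ and continuous up to $\Delta_k$.
Exactly $d(I)$ columns of $[I]$ have index at least $k$, and they are $\Oh(1/z)$. Since
$d(X\cup\{j\})=d(I)-1$, we get $F=\Oh(1/z)$. By Cauchy's formula, $F$ is the Cauchy transform of
$-\pi^{-1}\im F\,dx$ on $\Delta_k$. By \eqref{jump}, $\im F$ has no zeros on $\oD_k$, so this
measure has constant sign. Hence $F$ has no zeros off $\Delta_k$, and $zF$ has a nonzero limit at
infinity. Finally, $F\ne0$ at the end points, because $|F|$ increases as they are approached
from outside along $\R$.
\end{proof}

Put $u_m=1$ and $u_j=(-1)^{m-j}\hs_{m,j+1}$ for $j<m$. The vector $u=(u_0,\ldots,u_m)^t$
satisfies the known identity (cf.\ \cite{FL2})
\begin{equation}\label{dual}
M_ku=0,\qquad k=0,\ldots,m-1 .
\end{equation}
Indeed, take $z$ nonreal and write $x_k=x_{m+1}=z$. For $k\le j\le m$, the $j$th term of $M_ku$
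is the integral of $(x_j-x_{j+1})/\prod_{i=k}^m(x_i-x_{i+1})$ against
$d\sigma_{k+1}(x_{k+1})\cdots d\sigma_m(x_m)$. The numerators add up to zero.

In the next lemma zeros are counted without multiplicity, and the zero function has infinitely
many.

\begin{lemma}\label{rolle}
Consider a smooth system and a real polynomial vector $a=(a_0,\ldots,a_m)^t$. Suppose that
$a_0+\sum_{j=1}^ma_j\hs_{1,j}$ has at least $Z\ge0$ zeros in a set
$\Delta_0\subset\R\setminus\Delta_1$.
\begin{itemize}
\item[(i)] Let $\deg a_j<n_j$ for $j=0,\ldots,m$, and let $\jj$ be the last index at which $n_j$
is minimal. Then $a_{\jj}$ has at least $Z-\sum_{j\ne\jj}n_j$ zeros in $\Delta_m$. If
$Z\ge n_0+\cdots+n_m$, then $a=0$.
\item[(ii)] Let $\delta\in\mathbb Z$ and $R_j:=a_j-a_mu_j=\Oh(z^\delta)$ for all $j<m$. Then each
of these $R_j$ has at least $Z-(m-1)(\delta+2)$ zeros in $\Delta_{m-1}$.
\end{itemize}
\end{lemma}

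\begin{proof}
Fix an ordering $i_0,\ldots,i_m$ of the indices, let $X_k=(\be_{i_0},\ldots,\be_{i_{k-1}})$, and put
\[
B_k=[X_k,a],\qquad
F_k=\frac{B_k}{[X_k,\be_{i_k}]}
=a_{i_k}+\sum_{l>k}a_{i_l}\frac{[X_k,\be_{i_l}]}{[X_k,\be_{i_k}]}.
\]
Then $B_0$ is the given form and $B_m=\pm a_{i_m}$. By Lemma \ref{minors}, the quotients in the
sum are $\Oh(z)$, and they are $\Oh(1)$ when $i_l>i_k$.

Let $k<m$. By Lemma \ref{minors} and \eqref{jump}, $F_k$ is holomorphic off $\Delta_{k+1}$, and
on this interval $\im F_k=\omega B_{k+1}$, where $\omega$ is continuous and has no zeros on
$\oD_{k+1}$. Suppose that $F_k=\Oh(z^{\delta_k})$ and that $B_k$ has $Z_k$ zeros in $\Delta_k$.
Let $w$ be the monic polynomial with these zeros. Integrating $z^\nu F_k/w$ around
$\Delta_{k+1}$ gives
\[
\int_{\Delta_{k+1}}x^\nu B_{k+1}\,\frac{\omega}{w}\,dx=0,\qquad 0\le\nu\le Z_k-\delta_k-2 .
\]
Consequently
\begin{equation}\label{step}
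B_{k+1}\ \text{ has at least }\ Z_k-\delta_k-1\ \text{ zeros in }\ \Delta_{k+1}.
\end{equation}

(i) Order the indices by decreasing $n_j$, listing ties by increasing $j$, so that $i_m=\jj$. If
$l>k$ and $i_l<i_k$, then $n_{i_l}<n_{i_k}$. Hence we may take $\delta_k=n_{i_k}-1$, and the
first claim follows from \eqref{step}. If $Z\ge n_0+\cdots+n_m$, each $B_k$ has at least
$n_{i_k}$ zeros. As $F_k=a_{i_k}$ once $a_{i_{k+1}},\ldots,a_{i_m}$ vanish, descending induction
gives $a=0$.

(ii) Take an ordering that ends with $j,m$. For $k<m$, \eqref{dual} allows us to replace $a$ in
$B_k$ by $a-a_mu=(R_0,\ldots,R_{m-1},0)^t$. Hence we may take $\delta_k=\delta+1$, and
$B_{m-1}=\pm R_j$. Now apply \eqref{step} $m-1$ times.
\end{proof}

For measures of constant sign on $\Delta$, we write $s'\to s$ if $\int f\,ds'\to\int f\,ds$ for
every continuous $f$ of polynomial growth. This convergence is metrizable, being weak convergence
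of $(1+x^2)^\nu s'$ for every $\nu$.

\begin{lemma}\label{smooth}
For any Nikishin system there is a sequence of smooth systems
$\mathcal N(\sigma_1',\ldots,\sigma_m')$, with $\Delta_k'\subset\oD_k$, such that
$s'_{j,k}\to s_{j,k}$ for all $j,k$. It can be chosen to preserve exactly any finite number of
moments of the $s_{1,j}$, and the values of the $\hs_{1,j}$ at any finite set of points of
$\R\setminus\Delta_1$.
\end{lemma}

\begin{proof}
Each $\int f\,ds_{j,k}$ is an absolutely convergent multiple integral of
$f(x_j)/\prod(x_i-x_{i\pm1})$ against the generating measures. Restrict each $\sigma_k$ to compact
intervals that exhaust $\Delta_k$ minus its common points with $\Delta_{k\pm1}$. The integrals
converge by dominated convergence. After restriction the integrands are continuous on compact
sets, so it suffices to approximate the restricted measures weakly by measures of the required
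form. This proves the first claim.

We prove the second by induction on $m$. Let $w$ be the monic polynomial vanishing at the given
points. Let $g$ be the column of functions $x^\nu$ and $x^\nu\hs_{2,j}$, with $0\le\nu\le N$ and
$2\le j\le m$, and let $g'$ be its analogue for the smooth system. For $N$ large enough, it
suffices to achieve
\begin{equation}\label{match}
\int g'\,\frac{d\sigma_1'}{w}=\int g\,\frac{d\sigma_1}{w}.
\end{equation}
A nontrivial real combination of the entries of $g$ has finitely many zeros in $\oD_1$. This is
clear for $m=1$. Otherwise it follows from Lemma \ref{rolle}(i) and the induction hypothesis for
$(\sigma_2,\ldots,\sigma_m)$. So the entries are linearly independent on some finite subset of
$\oD_1\cap\supp\sigma_1$. Choose a Lipschitz function $\chi\ge0$, positive on that subset and
compactly supported in $\oD_1$. The matrices $\int g'(g')^t\chi\,d\sigma_1'/w$ tend to the
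invertible matrix $\int gg^t\chi\,d\sigma_1/w$, and the error in \eqref{match} tends to zero. We
can therefore cancel this error by multiplying $\sigma_1'$ by $1+\chi\,c^tg'$, with constant
vectors $c\to0$. This factor tends to $1$ uniformly, so the first claim remains true.
\end{proof}

The last lemma turns zeros of a remainder into convergence. The norm of a polynomial is the
largest modulus of its coefficients. The index of the sequence is suppressed.

\begin{lemma}\label{pade}
Fix $s\in\mathcal M(\Delta)$ and $K\in\mathbb Z_+$. Consider a sequence of integers
$k\to\infty$, compactly supported measures $s'\in\mathcal M(\Delta)$ with $s'\to s$, and real
polynomials $p,q,w$ with $q\not\equiv0$, $\deg q\le k$ and $\deg w\le2k$. Suppose that the zeros
of $w$ are simple, lie in $\R\setminus\Delta$ and are zeros of $R=q\,\widehat{s'}-p$, and that
\[
R/w=\Oh(z^{K-k}),\qquad z\to\infty .
\]
Call \emph{nodes} the zeros of $w$ together with $\infty$, counted $2k-\deg w$ times. Let $E$ be
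either $\{\infty\}$ or the closure in $\R\cup\{\infty\}$ of a closed interval disjoint from
$\Delta$. Assume that the number of nodes in $E$ tends to infinity, and that
$s\in\mathcal C(\Delta)$ if $\infty\in E$.

Write $q=Wh$, where the zeros of $W$ are simple and are the points of $\oD$ at which $q$ changes
sign, and $\|h\|=1$. Then $\deg h\le K+1$ and
\[
h\hs-p/W\to0\qquad\text{inside }\ \C\setminus\Delta .
\]
\end{lemma}

\begin{proof}
After an affine change of variable and changes of sign, $\Delta\subset[0,\infty)$,
$E\setminus\{\infty\}\subset(-\infty,-1]$, and $s,s',h,w$ are nonnegative on $\Delta$. Put
$G=R/W=h\,\widehat{s'}-p/W$. Let $\lambda$ be the signed measure whose mass at each zero of $W$
is the residue of $p/W$. If $\phi$ is a rational function without poles on $\Delta$, and $\phi G$
is holomorphic off $\Delta$ and $\Oh(1/z)$, then
\begin{equation}\label{quad}
(\phi G)(z)=\int\frac{\phi(x)\,(h\,ds'-d\lambda)(x)}{z-x},
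\end{equation}
because the difference of the two sides is entire and vanishes at infinity. In particular,
$\int\phi h\,ds'=\int\phi\,d\lambda$ if $\phi G=\Oh(z^{-2})$.

Let $V$, with $\|V\|=1$, be a real polynomial whose zeros are simple and are the points where
$\lambda$ has negative mass. For $\phi=(W/V)^2/w$ we have
$\int\phi\,d\lambda\le0<\int\phi h\,ds'$. So $\phi G=(W/V^2)(R/w)$ is not $\Oh(z^{-2})$, which
forces
\begin{equation}\label{defect}
(k-\deg W)+2\deg V\le K+1 .
\end{equation}
Thus $h$ and $V$ have bounded degree. It suffices to find, within any subsequence, a further one
along which $G\to0$. We may therefore assume that $h\to h_0\not\equiv0$ and
$V\to V_0\not\equiv0$. Since the zeros of $V_0$ lie in $\Delta$, it is enough to show that
$V^2G\to0$.

Choose $j\ge2K+3$ nodes $y$ in $E$ and put $v(z)=\prod(1-z/y)$, the factor being $1$ when
$y=\infty$. Then $v\ge1$ on $\Delta$ and $R/v=\Oh(z^{k+K-j})$. By \eqref{defect},
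$V^2G/v=\Oh(z^{2K+1-j})$. By \eqref{quad}, the \emph{positive} measures
\[
\alpha=V^2h\,s'/v,\qquad\beta=V^2\lambda/v
\]
have the same moments up to order $j-2K-3$, and $V^2G=v\,(\widehat\alpha-\widehat\beta)$.

Suppose first that, along a subsequence, the number of nodes in some bounded part of $E$ tends
to infinity. Take $j=2K+3$. Then $\alpha$ and $\beta$ have equal and bounded masses, so the
functions $V^2G$ are locally bounded in $\C\setminus\Delta$. They have more and more zeros in a
fixed compact subset, so they tend to zero by the theorems of Montel and Hurwitz.

Otherwise $\infty\in E$, and we can choose the nodes so that $j\to\infty$ and
$\sum1/|y|\to0$. Then $v\to1$ inside $\C$, and $0\le1-1/v(x)\le x\sum1/|y|$ on $\Delta$. Hence
$\alpha\to V_0^2h_0s$, and each moment of $\beta$ tends to the corresponding moment of this
limit. The limit satisfies Carleman's condition, so by Helly's theorem $\beta$ converges weakly
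to it as well. Again $V^2G\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{AT}]
We drop the index $\bn$ from the polynomials. We may take $Q$ real: the equations \eqref{HP} are
real, and once all real solutions are known to have degree $|\bn|$, the solution is unique up to
a constant factor.

Put $n=\min_jn_j$, $k=|\bn|+D=mn+\Oh(1)$, $q=TQ$ and $p_j=T(P_j-Qr_j)$. By \eqref{HP},
\[
q\hs_{1,j}-p_j=\Oh(z^{D-n-1}),\qquad j=1,\ldots,m .
\]
These relations involve finitely many moments. By Lemma \ref{smooth} we can choose, for each
$\bn$, a smooth system for which they still hold, in such a way that $s'_{1,j}\to s_{1,j}$ along
$\Lambda$. Apply Lemma \ref{rolle}(ii), with $Z=0$, to the reversed system
$\mathcal N(\sigma'_m,\ldots,\sigma'_1)$ and the vector $((-1)^mp_m,\ldots,-p_1,q)^t$. It shows
that each $q\widehat{s'}_{1,j}-p_j$ has at least $(m-1)(n-D-1)$ zeros in $\oD_2$. Let $w$ have
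exactly that many of them as its zeros. Then $(q\widehat{s'}_{1,j}-p_j)/w=\Oh(z^{K-k})$ with $K$
independent of $\bn$. The numbers of nodes in $\Delta_2$ and at $\infty$ both tend to infinity.

If $\sigma_1\in\mathcal C(\Delta_1)$, then $s_{1,j}\in\mathcal C(\Delta_1)$ and we take
$E=\{\infty\}$. If not, $\Delta_1$ is unbounded, so by (a) the interval $\Delta_2$ is bounded and
disjoint from it, and we take $E=\Delta_2$. In both cases Lemma \ref{pade} applies. As $T$ has no
zeros on $\Delta_1$, we have $Q=WH$ and $h=TH$, where $H$ has bounded degree, and
\[
T\,(Hf_j-P_j/W)\to0\qquad\text{inside }\ \C\setminus\Delta_1 .
\]
Along any subsequence on which $H\to H_0$, we have $H_0\not\equiv0$ and, by the maximum principle,
\begin{equation}\label{limit}
P_j/W\to H_0f_j\qquad\text{inside }\ \C\setminus\Delta_1 .
\end{equation}
Thus every $H_0f_j$ is holomorphic off $\Delta_1$. So every $t_j$, and hence $T$, divides $H_0$.

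It remains to show that $\deg H\le D$. Multiplying \eqref{HP} by $t_j$ gives
$\int x^\nu t_jQ\,ds_{1,j}=0$ for $\nu<n_j-d_j$. Equivalently,
\begin{equation}\label{orth}
\int QL\,d\sigma_1=0\quad\text{for all}\quad
L=b_1t_1+\sum_{j=2}^mb_jt_j\hs_{2,j},\qquad\deg b_j<n_j-d_j .
\end{equation}
By Theorem \ref{AT}, for large $\bn$ these $L$ form a Chebyshev space of dimension $|\bn|-D$ on
$\oD_1$. In such a space any $|\bn|-D-1$ points are exactly the sign changes of some $L$, given
by a determinant. Suppose that $Q$ had fewer than $|\bn|-D$ sign changes in $\oD_1$. Use them as
some of these points, send the others to an end of $\Delta_1$, and take a normalized limit. We
obtain $L\not\equiv0$ with $QL\ge0$. This contradicts \eqref{orth}, since $QL$ has finitely many
zeros. Hence $\deg W\ge|\bn|-D$ and $\deg H\le D$.

Every limit $H_0$ is therefore a constant multiple of $T$. So for large $\bn$ we have $\deg H=D$
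and $\deg W=|\bn|-D$, and the zeros of $H$ tend to those of $T$ with multiplicities. Dividing
\eqref{limit} by $H$ gives \eqref{conv}.
\end{proof}

\section{Type I Hermite-Pad\'e approximation}

A linear form with too many zeros is a multipoint type I approximant. We show that its
coefficients would have more zeros than their degrees permit. Lemmas \ref{rolle} and
\ref{smooth} will be applied to $\mathcal N(\sigma_2,\ldots,\sigma_m)$, with coordinates
numbered from $1$ to $m$ and with $\oD_1$ in the role of $\Delta_0$.

\begin{proof}[Proof of Theorem \ref{AT}]
Suppose that for infinitely many $\bn\in\Lambda$ there are real polynomials $a_1,\ldots,a_m$, not
all zero, with $t_j\mid a_j$ and $\deg a_j<n_j$, such that $a_1+\sum_{j\ge2}a_j\hs_{2,j}$ has
$|\bn|-D$ zeros in $\oD_1$. For each such $\bn$, Lemma \ref{smooth} provides a smooth system for
which these zeros persist, and we can arrange that $s'_{m,j}\to s_{m,j}$ along the sequence.

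Put $k=\max_jn_j$. By Lemma \ref{rolle}(ii) with $\delta=k$, for each $j<m$ the function
$a_j-(-1)^{m-j}a_m\widehat{s'}_{m,j+1}$ has at least
\[
|\bn|-D-(m-2)(k+2)\ge2k-K
\]
zeros in $\Delta_{m-1}$, with $K$ independent of $\bn$. In particular $a_m\not\equiv0$ for large
$\bn$, since otherwise all the $a_j$ would vanish.

Apply Lemma \ref{pade} to $s_{m,j+1}$, with $q=a_m$, $p=(-1)^{m-j}a_j$, $\deg w=2k-K$, and $E$
the closure of $\Delta_{m-1}$. This is legitimate by (b): the interval $\Delta_{m-1}$ is disjoint
from $\Delta_m$, and if it is unbounded, then $\sigma_m$, and hence $s_{m,j+1}$, belongs to
$\mathcal C(\Delta_m)$. Write $a_m=Wh$ as in that lemma. Along a subsequence,
$h\to h_0\not\equiv0$ and
\[
a_j/W\to h_0u_j\qquad\text{inside }\ \C\setminus\Delta_m,\qquad j=1,\ldots,m,
\]
where $u_j=(-1)^{m-j}\hs_{m,j+1}$ for $j<m$ and $u_m=1$.

Since $t_j$ divides $a_j$ and $u_j$ has no zeros off $\Delta_m$, each $t_j$ divides $h_0$. Hence
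$T$ divides $h_0$. By Hurwitz's theorem, for large $\bn$ \emph{every} $a_j$ is nonzero and has at
least $D$ zeros outside $\Delta_m$, counted with multiplicity. But by Lemma \ref{rolle}(i),
$a_{\jj}$ also has at least $n_{\jj}-D$ zeros in $\Delta_m$. This contradicts
$\deg a_{\jj}<n_{\jj}$.
\end{proof}

If $\Delta_{m-1}$ and $\Delta_m$ touch, the nodes in this proof may pile up at the common point.
Carleman's condition, which concerns the point at infinity, is then of no help. The same
difficulty affects the use of \cite[Lemma 2]{BL} in \cite{FLM}, and it cannot be avoided.

\begin{example}\label{ex}
Let $m=2$, $x_1=-5$, and $x_i=-1/(4^i-1)$ for $i\ge2$. Take
\[
\sigma_1=\sum_{i\ge1}4^{-i}\delta_{x_i},\qquad
d\sigma_2=\frac1\pi\sqrt{\frac{1-y}{y}}\,dy\ \text{ on }[0,1],\qquad
r_1=\frac1{z-\zeta},\quad\zeta=\frac43,\qquad r_2=0 .
\]
Then $\widehat\sigma_2=1-\tau$, where $\tau(x)=\sqrt{1-1/x}$. The function $\tau$ is increasing
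and greater than $1$ for $x<0$, $\tau(x_i)=2^i$ for $i\ge2$, and $\tau(\zeta)=1/2$. Thus
$\widehat\sigma_2\in L_1(\sigma_1)$, and we have a Nikishin system on $[-5,0]$ and $[0,1]$. Both
measures satisfy Carleman's condition, so all the hypotheses stated in \cite{FLM} hold. Their
conclusion would give, for $\bn=(n,n)$ with $n$ large and $N=2n-1$,
\[
Q(x)=(x-\zeta')\prod_{i=1}^N(x-\xi_i),\qquad x_1<\xi_1<\cdots<\xi_N<0,\qquad1<\zeta'<2 .
\]
We show that this is impossible.

Any real polynomial of degree at most $N$ can be written $\Pi(t)=A(t^2)+(1-t)B(t^2)$ with
$\deg A,\deg B<n$. Then $L=x^{n-1}\Pi(\tau(x))$ equals $a_1+a_2\widehat\sigma_2$ with
$\deg a_1,\deg a_2<n$, and $a_1(\zeta)=0$ exactly when $A(1/4)=0$. So \eqref{orth}, which does
not depend on (b), gives
\begin{equation}\label{test}
\int Q(x)\,x^{n-1}\,\Pi(\tau(x))\,d\sigma_1(x)=0\qquad\text{whenever}\quad
3\Pi(1/2)=\Pi(-1/2).
\end{equation}

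First, no interval $[x_r,x_{r+1}]$ contains two zeros $\xi_l,\xi_{l+1}$. Otherwise
$\Pi(t)=(t^2-\frac14)\prod_{i\ne l,l+1}(\tau(\xi_i)-t)$ would make the integrand in \eqref{test}
of constant sign on $\supp\sigma_1$. It follows that $\xi_i>x_i$ for all $i$.

Second, $\xi_2<x_3$ for large $n$. Otherwise use \eqref{orth} with $L=(x-\zeta)(x-\xi_1)$. Since
$x_3-x_2>3|x_3|$, the atoms $x_1$ and $x_2$ together contribute at least $c\,(3|x_3|)^{N-1}$,
with $c>0$ independent of $n$. All the others contribute $\Oh(|x_3|^{N-1})$, a contradiction.
Combined with the first step, this gives $\xi_1\in(x_1,x_2)$.

Finally, let $b=(2\tau-1)/(2\tau+1)$, which increases for $x<0$, and put
$\gamma=\prod_{i=2}^Nb(\xi_i)$. The two steps give
\[
\tfrac12=1-\sum_{i\ge2}2^{-i}<\prod_{i\ge2}b(x_i)<\gamma<b(x_3)=\tfrac{15}{17}.
\]
Since $b(x_1)<3/8$ and $b(x_2)=7/9$, we have $b(x_1)\gamma<1/3<b(x_2)\gamma$. Choose
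$x^*\in(x_1,x_2)$ with $b(x^*)\gamma=1/3$. Then
$\Pi(t)=(\tau(x^*)-t)\prod_{i=2}^N(\tau(\xi_i)-t)$ is admissible in \eqref{test}. The integrand
changes sign only at $\xi_1$ and $x^*$, and both lie in the same gap of $\supp\sigma_1$. So the
integral is not zero, a contradiction.
\end{example}

\begin{remark}
Hypothesis (b) enters only through Theorem \ref{AT}. It is not needed when $D=0$, since Lemmas
\ref{rolle}(i) and \ref{smooth} then give the AT property for every multi-index. For any $D$,
\eqref{limit} holds without (b). Hence all but a bounded number of the zeros of $Q_\bn$ lie in
$\oD_1$, each pole attracts at least as many zeros as its order, and every subsequence has a
further one along which \eqref{conv} holds outside a finite set. Example \ref{ex} refutes the
assertion on the zeros of $Q_\bn$. We do not know whether \eqref{conv} itself can fail when
$\Delta_{m-1}$ and $\Delta_m$ touch.
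\end{remark}

\end{document}
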